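\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fC}{\mathfrak C}
\newcommand{\Q}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\tr}{\operatorname{tr}}

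\title[Generic spectral uniqueness]{Spectral uniqueness of generic left-invariant metrics on compact simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a generic left-invariant metric on a compact simple Lie group is determined by its Laplace spectrum among all left-invariant metrics, provided that the group is not of type $B_2$ or $G_2$.
In these two types it is determined up to finitely many possibilities.
The generic metrics form an open set of full measure, and finitely many eigenvalues with their multiplicities suffice.
The proof combines a multiplicity and trace argument of Lauret with the geometry of the commuting variety.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(M,g)$ be a closed Riemannian manifold.
We write $\spec(M,g)$ for the multiset of eigenvalues of its Laplace--Beltrami operator, and we say that two such manifolds are \emph{isospectral} when these multisets agree.

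Isospectral manifolds need not be isometric, even within a finite-dimensional family of metrics.
One may still hope for uniqueness in two opposite situations: for the most symmetric members of a family, and for its typical members.
The model results of the second kind are due to Wolpert, who showed that a generic flat torus~\cite{Wolpert78} and a generic closed hyperbolic surface~\cite{Wolpert79} are determined by their spectra within their classes.
Flat tori are the compact connected abelian Lie groups with left-invariant metrics.
We study the non-abelian counterpart of Wolpert's theorem.

\begin{question}\label{question}
Is a generic left-invariant metric on a compact simple Lie group $G$ determined by its spectrum among all left-invariant metrics on $G$?
\end{question}

The word ``generic'' cannot be dropped, since Schueth~\cite{Schueth01} and Proctor~\cite{Proctor} constructed isospectral deformations of left-invariant metrics on the classical groups of sufficiently large rank.

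Most of the positive results concern special metrics.
Gordon, Schueth and Sutton~\cite{GSS} proved that bi-invariant metrics are spectrally isolated among left-invariant ones, and Lauret~\cite{Lauret-Sp} showed that on $\Sp(n)$ they are spectrally unique in this class.
There are also uniqueness theorems within families of homogeneous metrics that depend on a few parameters (\cite{BLP}, \cite{LR}).

To our knowledge, Question~\ref{question} has been answered only for $\SU(2)$ and $\SO(3)$, where every left-invariant metric is determined by its spectrum (\cite{LSS}, \cite{Lauret-SU2}).
These two groups carry a $3$-parameter family of metrics up to isometry, while $\SU(3)$ already carries a $28$-parameter family.
In rank at least two, we know of no earlier result that even excludes isospectral deformations of a generic metric.

Our main result is the following.

\begin{theorem}\label{thm:main}
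Let $G$ be a compact connected simple Lie group of rank at least two.
There is an open set $\mathcal G$ of left-invariant metrics on $G$, whose complement is contained in a locally finite union of algebraic hypersurfaces, such that the following holds for every $g\in\mathcal G$.
\begin{enumerate}
\item If $G$ is not of type $B_2$ or $G_2$, then every left-invariant metric on $G$ isospectral to $g$ is isometric to $g$.
\item If $G$ is of type $B_2$ or $G_2$, then the left-invariant metrics on $G$ isospectral to $g$ form finitely many isometry classes.
\end{enumerate}
\end{theorem}

We do not know whether uniqueness holds in (2); see Remark~\ref{rem:rank2}.

The starting point is the idea of \cite{Lauret-Sp}.
There, the multiplicity of an eigenvalue, together with the even multiplicities in quaternionic representations, reveals the representation from which the eigenvalue comes.
The trace identity of \cite{GSS} then gives information on the metric.
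We run this argument for infinitely many representations and for all powers of the Laplacian.
This recovers the maximum of the dual metric on each adjoint orbit (Section~\ref{sec:mult}).
We then reconstruct the metric from the variety of its critical points on adjoint orbits, in the manner of a generic Torelli theorem (Section~\ref{sec:critical}).
The essential input for this step is a theorem of Ginzburg~\cite{Ginzburg}.
In the end only finitely many eigenvalues are used (Theorem~\ref{thm:stronger}).

\section{Spectra of left-invariant metrics}\label{sec:prelim}

Throughout, $G$ is a compact connected simple Lie group of dimension $n$ and rank $r\geq2$.
Let $\langle\cdot,\cdot\rangle$ be minus the Killing form of $\fg$, extended bilinearly to $\fg_\C$.
Let $\Q$ be the space of symmetric endomorphisms of $\fg$.
We also regard $q\in\Q$ as the quadratic form $q(x)=\langle qx,x\rangle$.
The group $\Gamma=\operatorname{Aut}(\fg)$ acts on $\Q$ by $\gamma\cdot q=\gamma q\gamma^{-1}$.
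For a subalgebra $\fl$, let $\Q(\fl)$ consist of the elements with image in $\fl$.

The left-invariant metrics are parametrized by the cone $\Q_+$ of positive definite elements: $g_q$ is the metric given by $\langle q^{-1}\cdot,\cdot\rangle$ on $\fg$.
We denote its Laplacian by $\Delta_q$.

Fix a maximal abelian subalgebra $\ft$ with Weyl group $W$, a system of positive roots, and their half sum $\rho$.
Weights are viewed in $\ft$, so that $H\in\ft$ acts on the weight space $V(\nu)$ by $i\langle\nu,H\rangle$.
Let $\pi=\pi_\lambda$ be the irreducible representation of $\fg$ with highest weight $\lambda$, and let $d_\pi=d_\lambda$ be its dimension.
If $X_1,\dots,X_n$ is an orthonormal eigenbasis of $q\in\Q$ with eigenvalues $a_1,\dots,a_n$, we set
\[
D_\pi(q)=-\sum_{j=1}^n a_j\,\pi(X_j)^2 .
\]
This Hermitian operator depends linearly on $q$.
Moreover, $D_\pi(I)$ is the scalar $c_\pi=c_\lambda=\langle\lambda,\lambda+2\rho\rangle$, hence
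\begin{equation}\label{eq:bounds}
(\min_j a_j)\,c_\pi\leq D_\pi(q)\leq(\max_j a_j)\,c_\pi .
\end{equation}
By the Peter--Weyl Theorem, $\Delta_q$ is the direct sum of $d_\pi$ copies of $D_\pi(q)$ over all $\pi\in\widehat G$.

The real eigenspaces of $\Delta_q$ are $G$-modules under left translations.
The irreducible real module attached to $\pi$ has dimension $m_\pi=d_\pi$ if $\pi$ is of real type, and $m_\pi=2d_\pi$ otherwise.
The operators $D_\pi(q)$ and $D_{\pi^*}(q)$ have the same spectrum, and all their multiplicities are even if $\pi$ is quaternionic.
A real eigenspace is irreducible if and only if its eigenvalue comes from a single pair $\{\pi,\pi^*\}$ and has multiplicity one for $D_\pi(q)$, or two in the quaternionic case (see \cite[\S3]{Schueth17}).

Let $\HH_m\subset L^2(G)$ be the sum of the isotypic components of those $\pi\in\widehat G$ with $m_\pi=m$, and put $\HH_{\leq m}=\HH_1\oplus\dots\oplus\HH_m$.
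These spaces are finite-dimensional and preserved by every $\Delta_q$.
For $q,q'\in\Q_+$ we write
\[
q\approx q'\quad\text{if $\Delta_q$ and $\Delta_{q'}$ have the same spectrum on $\HH_m$ for every $m$.}
\]

Every $\Ad(G)$-invariant linear form on $\Q$ is a multiple of the trace.
This gives the identity of Gordon, Schueth and Sutton \cite[Prop.~3.1]{GSS},
\begin{equation}\label{eq:GSS}
\tr D_\pi(q)=d_\pi c_\pi\,\frac{\tr q}{n}.
\end{equation}
We will need its asymptotic version for higher powers, which is a standard classical limit (compare \cite{Simon}).

\begin{lemma}\label{lem:trace}
For fixed $q\in\Q$ and $k\geq1$, as $|\lambda|\to\infty$,
\[
\frac1{d_\lambda}\tr D_{\pi_\lambda}(q)^k=\int_G q(\Ad_g\lambda)^k\,dg+O(|\lambda|^{2k-1}).
\]
\end{lemma}

\begin{proof}
Let $v$ be a unit highest weight vector.
By Schur's Lemma, the left side equals $\int_G( D_{\pi_\lambda}(\Ad_g^{-1}\cdot q)^kv,v)\,dg$.
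By the Poincar\'e--Birkhoff--Witt Theorem, the integrand is a polynomial in $\lambda$ of degree at most $2k$, whose part of degree $2k$ is $q(\Ad_g\lambda)^k$.
\end{proof}

\section{Multiplicities and traces}\label{sec:mult}

We first need to know that generic eigenspaces are irreducible.
Schueth~\cite{Schueth17} proved this for products of copies of $\SU(2)$ and a torus, in response to a question of Guillemin.
We include a proof for the groups considered here as an auxiliary step.

Put $\chi_\pi(q,t)=\det(t-D_\pi(q))\in\R[\Q][t]$.
Its factors will be taken monic in $t$.
They are homogeneous, so \emph{the sum of the roots of a factor is a linear function of $q$}.
On $\Q(\ft)$, the polynomial $\chi_\pi$ is the product of the forms $t-q(\nu)$ over the weights $\nu$ of $\pi$.
We call $\nu\in\ft$ a \emph{weight of a factor} $P$ if $t-q(\nu)$ divides $P|_{\Q(\ft)}$.

\begin{lemma}\label{lem:factor}
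If $\lambda\neq0$, then $\lambda$ is a weight of every irreducible factor $P$ of $\chi_{\pi_\lambda}$.
\end{lemma}

\begin{proof}
Write $\pi=\pi_\lambda$.
Since $G$ is connected, $P$ is $\Ad(G)$-invariant, and so the set of its weights is stable under $W$ and under $-1$.
As in \eqref{eq:GSS}, the sum of the roots of $P$ is $\deg P\cdot c_\pi\tr q/n$.
Hence $P$ has a non-zero weight.
Let $\mu$ be a dominant weight of $P$ of maximal length.
As $\fg$ is simple and $r\geq2$, $\mu$ is not proportional to a simple root.

For a simple root $\alpha$, let $q_\alpha\in\Q$ be the orthogonal projection onto the real root plane $\fg\cap(\fg_\alpha+\fg_{-\alpha})$.
There is a root vector, acting by an operator $E_\alpha$, such that $D_\pi(q_\alpha)=E_\alpha E_\alpha^*+E_\alpha^*E_\alpha$.
Therefore
\begin{equation}\label{eq:qalpha}
D_\pi(q_\alpha)=
\begin{cases}
\langle\mu,\alpha\rangle+2E_\alpha^*E_\alpha&\text{on }V(\mu),\\
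\langle\mu,\alpha\rangle+2E_\alpha E_\alpha^*&\text{on }V(-\mu).
\end{cases}
\end{equation}
Restrict $P$ to the elements $q_0+\sum_\alpha s_\alpha q_\alpha$, where $q_0\in\Q(\ft)$ and $\alpha$ runs over the simple roots.
The corresponding operators preserve the weight spaces.
Thus $P$ becomes a product $\prod_{\pm\nu}P_\nu(t-q_0(\nu),s)$, where $P_\nu(t,s)$ divides the characteristic polynomial of $\sum s_\alpha D_\pi(q_\alpha)$ on $V(\nu)+V(-\nu)$.
The degree $k$ of $P_\mu$ is positive.

We claim that if $s_\alpha=1$ and the other $s_\beta$ vanish, then all roots of $P_\mu$ equal $\langle\mu,\alpha\rangle$.
Suppose that $c>\langle\mu,\alpha\rangle$ is a root.
Let $\fl\simeq\mathfrak{su}(2)\oplus\alpha^\perp$ be the sum of $\ft$ and the root plane of $\alpha$.
Some irreducible factor $F$ of $P|_{\Q(\fl)}$ is divisible by $t-q_0(\mu)-s_\alpha c$ on $\Q(\ft)+\R q_\alpha$.
This $F$ divides the characteristic polynomial $\chi_U$ of some irreducible $\fl$-submodule $U$.
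So $U$ contains a vector of weight $\pm\mu$ on which $D_\pi(q_\alpha)=c$.
By \eqref{eq:qalpha}, $U$ also has the weight $\pm(\mu+\alpha)$.
If $\chi_U$ is irreducible, then $F=\chi_U$, and $\mu+\alpha$ is a weight of $P$ longer than $\mu$, a contradiction.

To see that $\chi_U$ is irreducible, note that the center $\alpha^\perp$ acts non-trivially on $U$.
Hence the operators of $\Q(\fl)$ on $U$ include $aJ_3+bJ_3^2+\varepsilon J_1$ for all real $a,b,\varepsilon$, where the $J_i$ are the usual spin matrices.
For generic $(a,b)$ and small $\varepsilon$, the eigenvalues are
\[
al+bl^2+\varepsilon^2\sum_{l'=l\pm1}\frac{|(J_1)_{ll'}|^2}{(l-l')(a+b(l+l'))}+O(\varepsilon^3),
\]
where $l$ and $l'$ run over the eigenvalues of $J_3$, and the numerators are non-zero.
A non-constant factor of $\chi_U$ selects a non-empty set $S$ of indices $l$.
The sum of its roots is linear, so it has no $\varepsilon^2$ term.
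In this term the pairs $l,l'\in S$ cancel, while the pairs with $l\in S$ and $l'\notin S$ have distinct poles.
Hence there is no pair of the second kind, and $S$ contains all indices.
This proves the claim.

By linearity, the sum of the roots of $P_\mu$ at $s=(1,\dots,1)$ is $k\sum_\alpha\langle\mu,\alpha\rangle$.
By \eqref{eq:qalpha}, each root is at least $\sum_\alpha\langle\mu,\alpha\rangle$, so equality holds.
Consequently, either $V(\mu)$ contains a highest weight vector, or $V(-\mu)$ contains a lowest weight vector.
In both cases $\lambda\in\pm W\mu$.
\end{proof}

\begin{lemma}\label{lem:generic}
If $\pi'\not\simeq\pi,\pi^*$, then $\chi_\pi$ and $\chi_{\pi'}$ are coprime.
The polynomial $\chi_\pi$ is square-free if $\pi$ is of real or complex type, and it is the square of an irreducible polynomial if $\pi$ is quaternionic.
\end{lemma}

\begin{proof}
The assertions involving the trivial representation are clear.
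If $\chi_{\pi_\lambda}$ and $\chi_{\pi_{\lambda'}}$ have a common factor, then Lemma~\ref{lem:factor} shows that each of $\lambda,\lambda'$ is, up to sign, a weight of the other representation.
Thus $|\lambda|=|\lambda'|$ and $\lambda'\in\pm W\lambda$, which proves the first assertion.

The form $t-q(\lambda)$ occurs in $\chi_{\pi_\lambda}|_{\Q(\ft)}$ twice if $\pi_\lambda$ is self-dual, and once otherwise.
By Lemma~\ref{lem:factor}, this bounds the number of irreducible factors, counted with multiplicity.
This settles the complex case, and also the quaternionic case, where all multiplicities are even.

In the real case we have to show that $\chi_\pi$ is not a square.
Restrict $\pi$ to a principal $\mathfrak{su}(2)$.
The largest spin $j$ occurs exactly once, and it is an integer because the invariant symmetric form is non-degenerate on that summand.
Then $j(j+1)$ is a simple eigenvalue of $J_1^2+J_2^2$, which is an operator of the form $D_\pi(q)$.
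\end{proof}

The next lemma says that many representations are almost determined by their dimension.

\begin{lemma}\label{lem:dimension}
Let $x\in\ft$ be strictly dominant and let $c>0$.
There are dominant elements $\lambda_N$ of the root lattice, with $\lambda_N/N\to x$, that have the following property for large $N$.
If $\mu$ is a dominant integral weight with $|\mu|\leq c|\lambda_N|$ and $d_\mu/d_{\lambda_N}\in\{\frac12,1,2\}$, then $\mu=\sigma\lambda_N$ for a diagram automorphism $\sigma$.
\end{lemma}

\begin{proof}
Put $\delta(y)=\prod_{\alpha>0}\langle y,\alpha^\vee\rangle$, so that $d_\lambda=\delta(\lambda+\rho)/\delta(\rho)$.
We use the coordinates $y_i=\langle y,\alpha_i^\vee\rangle$ given by the simple coroots.
Let $f$ be the index of the root lattice in the weight lattice, and let $0<\varepsilon\leq1$.
Take $y=\lambda+\rho$, where each $y_i$ is a prime congruent to $1$ modulo $f$ in $[x_iN,(x_i+\varepsilon)N]$.
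Then $\lambda$ lies in the root lattice.
By the Prime Number Theorem for arithmetic progressions, the number of choices for each $y_i$ tends to infinity with $N$.
So for large $N$ we can keep $y$ off any given finite set of algebraic hypersurfaces, and then let $\varepsilon$ tend to $0$ slowly.

Suppose that $z=\mu+\rho$ satisfies $|\mu|\leq c|\lambda|$ and $\delta(z)=\kappa\delta(y)$, with $\kappa\in\{\frac12,1,2\}$.
The odd prime $y_i$ divides $\delta(z)$.
Hence $\langle z,\beta_i^\vee\rangle=k_iy_i$ for a positive root $\beta_i$ and a positive integer $k_i$, bounded in terms of $c$ and $x$.
There are finitely many possibilities for the data $(\beta_i,k_i,\kappa)$.
If the $\beta_i$ are linearly dependent, then $y$ lies on one of finitely many hyperplanes, which we avoid.
Otherwise $z=Ay$, where $A$ is one of finitely many invertible rational maps.
Avoiding finitely many more hypersurfaces, we may assume that $\delta\circ A=\kappa\delta$ identically.
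Thus $A$ permutes the root hyperplanes.

A linear map that preserves every root hyperplane is scalar, since the root system is irreducible.
So the maps of determinant $\pm1$ permuting these hyperplanes form a finite group containing $W$, and this group preserves $\langle\cdot,\cdot\rangle$.
Hence $A=tO$, with $O$ orthogonal, $t>0$ and $t^2\in\mathbb Q$.
Since $\delta\circ O=\pm\delta$, we have $t^{\deg\delta}=\kappa$, and $\deg\delta\geq3$ forces $t=1$.
Now $A$ sends each root to a rational multiple of a root.
As $\sqrt2$ and $\sqrt3$ are irrational, it permutes the roots.
It sends $y$ to the dominant element $z$, so it is a diagram automorphism.
\end{proof}

For $q\in\Q$ and $x\in\fg$, set
\[
M_q(x)=\max_{g\in G}\,q(\Ad_gx).
\]

\begin{proposition}\label{prop:max}
If $q\approx q'$, then there are $\gamma,\gamma'\in\Gamma$ such that $M_{\gamma\cdot q}=M_{\gamma'\cdot q'}$ on a non-empty open subset of $\fg$.
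If $\Gamma$ is connected, then $M_q=M_{q'}$.
\end{proposition}

\begin{proof}
Choose $a\geq1$ such that the eigenvalues of $q$ and $q'$ lie in $[a^{-1},a]$.
Let $x$ be strictly dominant, and let $\lambda=\lambda_N$ be given by Lemma~\ref{lem:dimension} with $c=2a$.
For $m=m_{\pi_\lambda}$, the space $\HH_m$ involves the representations $\pi_{\sigma\lambda}$, and possibly others $\pi_\mu$ with $|\mu|>2a|\lambda|$.
For large $N$ the latter satisfy $c_\mu>a^2c_\lambda$.
By \eqref{eq:bounds}, their eigenvalues are larger than those of the $\pi_{\sigma\lambda}$, for both metrics.
Comparing the lowest eigenvalues on $\HH_m$, we obtain
\[
\sum_\sigma\tr D_{\pi_{\sigma\lambda}}(q)^k=\sum_\sigma\tr D_{\pi_{\sigma\lambda}}(q')^k\qquad\text{for all }k\geq1,
\]
where $\sigma$ runs over the diagram automorphisms.
Divide by $d_\lambda N^{2k}$ and let $N\to\infty$.
Lemma~\ref{lem:trace} gives
\[
\int_\Gamma q(\gamma x)^k\,d\gamma=\int_\Gamma q'(\gamma x)^k\,d\gamma .
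\]
Taking $k$-th roots and letting $k\to\infty$, we get $\max_\gamma M_{\gamma\cdot q}(x)=\max_\gamma M_{\gamma\cdot q'}(x)$.
By invariance and continuity this holds for all $x\in\fg$.
Since $M_{\gamma\cdot q}$ depends only on the component of $\gamma$, finitely many closed sets $\{M_{\gamma\cdot q}=M_{\gamma'\cdot q'}\}$ cover $\fg$.
One of them has non-empty interior.
\end{proof}

\section{Critical points on adjoint orbits}\label{sec:critical}

Let $p_1(x)=\langle x,x\rangle,p_2,\dots,p_r$ be homogeneous generators of the invariant polynomials on $\fg_\C$, and put $p=(p_1,\dots,p_r)$.
Recall from \cite{Kostant63} that $p^{-1}(0)$ is the nilpotent cone, which consists of finitely many orbits, and that the general fiber of $p$ is a regular semisimple orbit.
The non-regular elements form a subvariety of codimension $3$.

For $q\in\Q_\C$, the critical points of $q$ on the adjoint orbits form the cone
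\[
C_q=\{\xi\in\fg_\C:[\xi,q\xi]=0\}.
\]
It is the intersection of the graph $\Lambda_q=\{(x,qx)\}$ with the reduced commuting variety $\fC=\{(x,y)\in\fg_\C^2:[x,y]=0\}$.
We use the following facts.

\begin{theorem}\label{thm:commuting}
\begin{enumerate}
\item \textup{(Richardson \cite{Richardson})} The variety $\fC$ is irreducible of dimension $n+r$.
\item \textup{(Ginzburg \cite{Ginzburg})} The normalization $\widetilde\fC$ of $\fC$ is Cohen--Macaulay.
\item \textup{(Kostant \cite{Kostant65})} Every bilinear form on $\fg_\C$ that vanishes on $\fC$ is of the form $\langle Z,[x,y]\rangle$ for some $Z\in\fg_\C$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:Cq}
There is a non-empty $\Gamma$-invariant Zariski open set $\U\subset\Q_\C$ such that every $q\in\U$ has $n$ distinct eigenvalues and satisfies the following.
\begin{enumerate}
\item[(a)] The cone $C_q$ is irreducible of dimension $r$.
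The normalization $R_q$ of its graded coordinate ring is finite over $\C[p_1,\dots,p_r]$, and restriction identifies $\fg_\C^*$ with the part of $R_q$ of degree one.
\item[(b)] Every quadratic form vanishing on $C_q$ equals $\langle Z,[\xi,q\xi]\rangle$ for some $Z\in\fg_\C$.
\item[(c)] For general $b\in\C^r$, two points of $C_q\cap p^{-1}(b)$ with the same value of $q$ agree up to sign.
\item[(d)] If $r\geq3$, then $\Proj R_q$ is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
The properties are $\Gamma$-invariant, so it is enough to prove them for general $q$.

Let $\fC^\circ\subset\fC$ be the open set where $x$ is regular.
It is a vector bundle over the set of regular elements, hence smooth.
The ring $\mathcal A=\C[\widetilde\fC]$ is bigraded in non-negative degrees, and $\mathcal A_0=\C$.
An element of bidegree $(1,0)$ is constant along the fibers of $\fC^\circ$, so it extends to a linear form in $x$.
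By symmetry, $\mathcal A_1$ is the space of linear forms in $(x,y)$.

We will repeatedly use the following case of Kleiman's transversality theorem.
Let $S$ be an irreducible locally closed cone in $\fC$ or $\widetilde\fC$ that does not contain the vertex.
For $x\neq0$ the map $q\mapsto qx$ is surjective.
So the pairs $(q,z)\in\Q_\C\times S$ with $z$ lying over $\Lambda_q$ form an affine bundle over $S\cap\{x\neq0\}$.
Hence, for general $q$, the section of $S$ by $\Lambda_q$ is empty or of dimension $\dim S-n$.
It is transverse if $S$ is smooth, and it is empty if $\dim S\leq n$.

(a) Let $R=\mathcal A/(y-qx)$.
For general $q$ this ring has dimension $r$, so it is Cohen--Macaulay by Theorem~\ref{thm:commuting}.
The singular locus of $\widetilde\fC$ has codimension at least two and $r\geq2$, so $R$ is regular in codimension one.
By Serre's criterion $R$ is normal, and it is a domain because $R_0=\C$.
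Its spectrum maps finitely onto $C_q$, and birationally, since its general point lies over $\fC^\circ$.
Thus $C_q$ is irreducible, $R=R_q$, and the part of degree one is $\fg_\C^*$.

The pairs in $\fC$ with $x$ nilpotent form a set of dimension $n$.
Hence $C_q\cap p^{-1}(0)=\{0\}$, which gives the finiteness.

(b) A quadratic form $F(x)$ that vanishes on $C_q$ is zero in $R$.
So $F(x)=\sum_j(y-qx)_j\,\ell_j$ in $\mathcal A$, with $\ell_j\in\mathcal A_1$.
The $\ell_j$ are linear forms, so the difference of the two sides is a quadratic polynomial in $(x,y)$ that vanishes on $\fC$.
Its parts of bidegrees $(2,0)$ and $(0,2)$ are zero, and therefore it equals $\langle Z,[x,y]\rangle$.
Now put $y=qx$.

(c) The pairs $(q,\xi)$ with $\xi\in C_q$ regular form an irreducible variety of dimension $\dim\Q+r$.
By (a), the map $(q,\xi)\mapsto(q,p(\xi))$ is dominant.
So it is a finite \'etale covering over a dense open subset of $\Q_\C\times\C^r$.
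Let $\xi_j(q,b)$ be its local sections.
Since $\xi_j$ is a critical point of $q$ on $p^{-1}(b)$, the derivative of $q(\xi_j(q,b))$ in a direction $\dot q$ is $\dot q(\xi_j)$.
If two of these critical values coincide identically, then $\dot q(\xi_j)=\dot q(\xi_k)$ for all $\dot q$, so $\xi_j=\pm\xi_k$.
This proves (c).

(d) The smooth variety $\PP\fC^\circ$ is a vector bundle over the complement of a subvariety of codimension $3$ in $\PP\fg_\C$.
So it is simply connected.
By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part~II, \S1.2]{GM}, a general linear section of dimension at least two has the same fundamental group.

Choose an algebraic Whitney stratification of $\PP\fC$ for which $\PP\fC^\circ$ is a union of strata.
The linear subspaces of codimension $n$ transverse to all strata form a Zariski open, hence connected, subset of the Grassmannian.
By Thom's isotopy lemma, they all cut $\PP\fC^\circ$ in homeomorphic sets.
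For general $q$, the subspace $\PP\Lambda_q$ is one of them.
Hence $\PP\fC^\circ\cap\PP\Lambda_q$, which has dimension $r-1\geq2$, is simply connected.
It is a dense Zariski open subset of the normal variety $\Proj R_q$, so the latter is simply connected as well.
\end{proof}

\begin{proposition}\label{prop:torelli}
Let $q\in\U$ be real.
\begin{enumerate}
\item Assume that $\fg$ is not of type $B_2$ or $G_2$.
If $q'\in\U$ is real and $M_q=M_{q'}$ on a non-empty open set, then $q'\in\Gamma\cdot q$.
\item If $\fg$ is of type $B_2$ or $G_2$, then the real $q'\in\U$ with $M_{q'}=M_q$ form finitely many $\Gamma$-orbits.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $M_q=M_{q'}$ on a non-empty open set $\Omega\subset\fg$.
For $x\in\Omega$, choose points $\xi(x)\in C_q$ and $\xi'(x)\in C_{q'}$ of the real orbit of $x$ at which $q$ and $q'$ attain their maxima.

\emph{Step 1: the rings.}
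By Lemma~\ref{lem:Cq}(a), the map $\kappa_q=(p,q)\colon C_q\to\C^{r+1}$ is finite, and its image is an irreducible hypersurface.
The images of $\kappa_q$ and $\kappa_{q'}$ both contain the points $(p(x),M_q(x))$ for $x\in\Omega$.
Since $p(\Omega)$ is Zariski dense in $\C^r$, the two images are the same hypersurface.
Let $S$ be the normalization of its graded coordinate ring.

If some $p_k$ has odd degree, then $\kappa_q$ and $\kappa_{q'}$ are birational onto their image by Lemma~\ref{lem:Cq}(c).
In this case $R_q=S=R_{q'}$.

Otherwise their general fibers are pairs $\{\pm\xi\}$, and $S$ is the even part of both $R_q$ and $R_{q'}$.
Then $Y=\Proj S$ is identified with $\Proj R_q$ and with $\Proj R_{q'}$.
Let $L_q$ and $L_{q'}$ be the pull-backs to $Y$ of $\mathcal O(1)$ from $\PP\fg_\C$.
By normality, $R_q=\bigoplus_kH^0(Y,L_q^k)$, and similarly for $q'$.
The identification of the even parts is an isomorphism $L_q^2\simeq L_{q'}^2$.
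If $L_q\simeq L_{q'}$, we may rescale this isomorphism so that its square is the given one.
The identification then extends to a graded isomorphism $R_{q'}\simeq R_q$.

For $r\geq3$ we do have $L_q\simeq L_{q'}$, since by Lemma~\ref{lem:Cq}(d) there is no line bundle of order two on $Y$.
For $r=2$, type $A_2$ has a cubic invariant.
In types $B_2$ and $G_2$, the smooth projective curve $Y$ carries only finitely many square roots of $L_q^2$.
Hence both assertions will follow once we show that $q'\in\Gamma\cdot q$ whenever there is a graded isomorphism $R_{q'}\simeq R_q$ extending the identity of $S$.

\emph{Step 2: a linear isometry.}
In degree one, such an isomorphism gives $\phi\in\operatorname{GL}(\fg_\C)$ with $\phi(C_q)=C_{q'}$ and $\kappa_{q'}\circ\phi=\kappa_q$ on $C_q$.
Shrink $\Omega$ so that Lemma~\ref{lem:Cq}(c) applies to $q'$ and $b=p(x)$ for all $x\in\Omega$, and so that the semialgebraic function $M_q$ is differentiable on $\Omega$.
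Then $\phi\,\xi(x)=\pm\xi'(x)$.
The points $\xi(x)$ are Zariski dense in $C_q$, because their images under $p$ are Zariski dense in $\C^r$.
In particular they span $\fg$, so $\phi$ is real.

Write $\xi(x)=\Ad_gx$.
The function $M_q(y)-q(\Ad_gy)$ has a minimum at $y=x$.
Hence $2|q\xi(x)|=|\nabla M_q(x)|$, and likewise $2|q'\xi'(x)|=|\nabla M_q(x)|$.
By density, $\langle q'\phi\xi,q'\phi\xi\rangle=\langle q\xi,q\xi\rangle$ on $C_q$.
Together with $\kappa_{q'}\circ\phi=\kappa_q$, this gives
\[
|(q'-a)\phi\xi|=|(q-a)\xi|,\qquad|\phi\xi|=|\xi|
\]
for all real $\xi\in C_q$ and all $a\in\R$.

Let $X_1,\dots,X_n$ be an orthonormal eigenbasis of $q$, with the distinct eigenvalues $a_1,\dots,a_n$.
Each $X_j$ lies in $C_q$.
So $\phi X_j$ is a unit eigenvector of $q'$ with eigenvalue $a_j$.
Therefore $\phi$ is orthogonal and $q'\phi=\phi q$.

\emph{Step 3: the bracket.}
The quadratic map $\xi\mapsto[\phi\xi,\phi q\xi]$ vanishes on $C_q$.
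By Lemma~\ref{lem:Cq}(b), it equals $A[\xi,q\xi]$ for a linear map $A$, which we may take to be real.
Setting $\xi=X_j+X_k$ and dividing by $a_k-a_j$, we find that $[\phi x,\phi y]=A[x,y]$ for all $x,y\in\fg$.

Put $T=A^t\phi$.
The form $\langle[x,y],Tz\rangle=\langle[\phi x,\phi y],\phi z\rangle$ is alternating.
Hence $[y,Ty]=0$ for all $y$, and so $[y,Tz]=[Ty,z]$.
The first identity shows that $T$ preserves $\ft$.
The second, with $y\in\ft$ and $z$ a root vector, shows that every root is an eigenvector of the transpose of $T|_\ft$.
Thus $T$ is scalar on $\ft$, and in the same way on every maximal abelian subalgebra.
Every vector is then an eigenvector, so $T=sI$ with $s\neq0$.
We conclude that $[\phi x,\phi y]=s\,\phi[x,y]$.
So $\gamma=\phi/s$ is an automorphism of $\fg$, and $q'=\gamma\cdot q$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Theorem~\ref{thm:main} is a consequence of the next statement, whose hypothesis is modeled on that of \cite[Thm.~3.2]{Lauret-Sp}.
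Note that every $\Delta_q$ has only finitely many eigenvalues of multiplicity at most $m$, since their eigenspaces lie in $\HH_{\leq m}$.

\begin{theorem}\label{thm:stronger}
There are an integer $m_0$ and an open set $\mathcal G\subset\Q_+$, whose complement is contained in a locally finite union of algebraic hypersurfaces, with the following property.
Let $q\in\mathcal G$ and $q'\in\Q_+$.
Assume that every eigenvalue of $\Delta_q$ of multiplicity at most $m_0$ is an eigenvalue of $\Delta_{q'}$ with the same multiplicity.
\begin{enumerate}
\item If $G$ is not of type $B_2$ or $G_2$, then an automorphism of $G$ carries $g_q$ to $g_{q'}$.
\item If $G$ is of type $B_2$ or $G_2$, then $g_{q'}$ lies in one of finitely many isometry classes determined by $q$.
\end{enumerate}
\end{theorem}

\begin{proof}
The relation $q\approx q'$ is defined by the polynomial equations
\[
\tr(\Delta_q^k|_{\HH_m})=\tr(\Delta_{q'}^k|_{\HH_m}),\qquad k,m\geq1.
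\]
By Hilbert's Basis Theorem, finitely many of them suffice.
Choose $m_0$ so that these involve only $m\leq m_0$.
The classes of $\approx$ are then the fibers of an $\Ad(G)$-invariant polynomial map $\Psi\colon\Q_+\to\R^N$.
We discard three subsets of $\Q_+$.

Let $\mathcal B_1$ be the set of $q$ for which some real eigenspace meeting $\HH_{\leq m_0}$ is reducible.
By \eqref{eq:bounds}, near any point of $\Q_+$ only finitely many representations can contribute to such an eigenspace.
By Lemma~\ref{lem:generic} and the criterion recalled in Section~\ref{sec:prelim}, $\mathcal B_1$ lies in a locally finite union of hypersurfaces, given by resultants and discriminants.

Let $\mathcal B_2=\Psi^{-1}(\Psi(\Q_+\setminus\U))$.
The orbit space $\Q_+/G$ is semialgebraic, say of dimension $e$.
By the principal orbit theorem, an invariant semialgebraic subset of $\Q_+$ has empty interior if and only if its image in $\Q_+/G$ has dimension less than $e$.
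By Propositions~\ref{prop:max} and \ref{prop:torelli}, the map induced by $\Psi$ has finite fibers on $(\Q_+\cap\U)/G$.
Hence
\[
\dim(\mathcal B_2\cap\U)/G\leq\dim\Psi(\Q_+\setminus\U)\leq\dim(\Q_+\setminus\U)/G<e.
\]
So $\mathcal B_2$ is a semialgebraic set with empty interior, and it lies in a hypersurface.

Let $\mathcal B_3$ be the set of $q$ such that $q\approx\gamma\cdot q$ for some $\gamma\in\Gamma$ that does not come from an automorphism of $G$.
The condition depends only on the component of $\gamma$.
For such a $\gamma$ there is $\pi\in\widehat G$ for which $\pi\circ\gamma$ is not a representation of $G$.
By Lemma~\ref{lem:generic}, $\chi_{\pi\circ\gamma}$ is coprime to $\chi_{\pi'}$ for every $\pi'\in\widehat G$.
Since $\chi_\pi(\gamma\cdot q,t)=\chi_{\pi\circ\gamma}(q,t)$, the relation $q\approx\gamma\cdot q$ fails for general $q$.
So $\mathcal B_3$ lies in a hypersurface too.

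Let $\mathcal G$ be the complement in $\Q_+$ of all these hypersurfaces, and let $q,q'$ be as in the statement.
Fix $m\leq m_0$.
Since $q\notin\mathcal B_1$, the eigenspaces of $\Delta_q$ of dimension at most $m$ add up to $\HH_{\leq m}$.
The eigenspaces of $\Delta_{q'}$ for the same eigenvalues have the same dimensions, so they are also contained in $\HH_{\leq m}$.
Counting dimensions, we see that they fill it.
Thus $\Delta_q$ and $\Delta_{q'}$ have the same spectrum on $\HH_{\leq m}$ for each $m\leq m_0$, and hence on $\HH_m$.
By the choice of $m_0$, we get $q\approx q'$.

As $q\notin\mathcal B_2$, both $q$ and $q'$ belong to $\U$.
In case (1), Propositions~\ref{prop:max} and \ref{prop:torelli} give $q'=\gamma\cdot q$ with $\gamma\in\Gamma$.
Since $q\notin\mathcal B_3$, the map $\gamma$ comes from an automorphism of $G$, which carries $g_q$ to $g_{q'}$.
In case (2), we have $\Gamma=\Ad(G)$, and the same two propositions place $q'$ in one of finitely many $\Ad(G)$-orbits.
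\end{proof}

\begin{remark}\label{rem:rank2}
The types $B_2$ and $G_2$ are exceptional at only one point, Step~1 of Proposition~\ref{prop:torelli}.
In these types all invariant polynomials are even and $Y$ is a curve.
The function $M_q$ determines $L_q^2$, but our argument does not single out $L_q$ among its square roots.
Generic uniqueness for these groups would follow if one could show that no other square root arises from a metric.
\end{remark}

\end{document}
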